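\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\tl}[1]{\langle #1\rangle}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}

\title{Conformal Fluid Dynamics from Gravity\\ at Third Order in Arbitrary Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We carry the nonlinear fluid/gravity map to third order in derivatives, for every boundary dimension $d>2$ and for arbitrary flows on an arbitrary weakly curved boundary. The complete third order stress tensor is found in closed form. It consists of eight structures, whose coefficients involve only rational functions of $d$ and two elementary series. We also give the third order bulk metric, event horizon and entropy current by explicit quadratures. The calculation rests on a Weyl covariant form of the radial Einstein equations that is exact in derivatives. For $\mathcal N=4$ Yang--Mills theory our formula reproduces the five previously known combinations of third order transport coefficients and determines the rest.
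\end{abstract}

\section{Introduction}

A strongly coupled large $N$ conformal field theory with a two derivative gravity dual contains a sector in which only the stress tensor evolves. The bulk description of this sector is Einstein's equation with a negative cosmological constant. For configurations that vary slowly on the thermal scale, this equation can be solved in powers of boundary derivatives, and it becomes the equation of motion of a fluid with calculable transport coefficients.

The nonlinear form of this correspondence was constructed to second order for $d=4$ in \cite{BHMR}; see also \cite{BRSSS}. It was extended to $d=3$ in \cite{VR} and to flat boundaries of any dimension in \cite{HY}. Bhattacharyya, Loganayagam, Mandal, Minwalla and Sharma \cite{BLMMS} then obtained the second order metric, stress tensor and entropy current for all $d>2$ on a curved boundary.

Results beyond second order cover special classes of flows. Linearized flows have been treated to all orders in $d=4$ \cite{BL}. Dispersion relations are known to quartic order for general $d$ \cite{Ghosh,He}, and to higher order in the shear channel \cite{Arnaudo}. Boost invariant flow is known at third order and beyond \cite{BHS,HJW}. Grozdanov and Kaplis \cite{GK} listed the candidate third order terms, extracted five linear combinations of their coefficients for $\mathcal N=4$ Yang--Mills theory, and proposed the full third order fluid/gravity calculation as an open problem. Their list was revised, and the linear analysis extended to $d=3$, in \cite{Diles}. Cubic interactions of the hydrodynamic modes were recently computed for general $d$ and compared with second order hydrodynamics \cite{ACV}. To our knowledge the full nonlinear third order stress tensor has not been determined in any dimension.

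We determine it here for all $d>2$. In the Landau frame,
\begin{equation}\label{T}
T_{\mu\nu}=p\,(g_{\mu\nu}+d\,u_\mu u_\nu)+\Pi_{\mu\nu},\qquad
\Pi=-2\eta\,\sigma+2\eta b\,(\Sigma-\tau\,\DD\sigma)+\Pi^{(3)}+O(\partial^4),
\end{equation}
where $b=d/4\pi T$, $p=1/(16\pi G_Nb^d)$ and $\eta=pb$. The terms before $\Pi^{(3)}$ are those of \cite{BLMMS}. Our main result is
\begin{equation}\label{main}
\boxed{\begin{aligned}
\frac{\Pi^{(3)}}{2\eta b^2}={}&(\chi-\tau^2)\,\DD^2\sigma+2\tau\,\DD\Sigma
-\tl{\sigma\omega^2+\omega^2\sigma+2\,\omega\sigma\omega}\\
&-\frac{2(d-1)}{d(d-2)}\tl{D\dv\sigma}-\frac{1}{d-2}\tl{D\dv\omega}\\
&+\left[\frac{\cR}{d(d-2)}-\frac{3d-2}{2d(d-2)}\tr\omega^2-c\,\tr\sigma^2\right]\sigma
\end{aligned}}
\end{equation}
with
\begin{equation}\label{consts}
\begin{gathered}
\tau=\sum_{m\ge0}\left[\frac1{md+2}-\frac1{md+d}\right],\qquad
\chi=\sum_{m\ge0}\left[\frac1{(md+2)^2}-\frac1{(md+d)^2}\right],\\
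c=\frac{2}{d(d-2)}+\frac{2(d-2)}{d^2(d-1)}+\frac{(d-3)\,\tau}{d(d-1)} .
\end{gathered}
\end{equation}
Here $\sigma$ and $\omega$ are the shear and vorticity, viewed as matrices. $D$ and $\DD$ are the transverse and corotating Weyl covariant derivatives, $\cR$ is the Weyl covariant Ricci scalar, and $\Sigma$ is defined in \eqref{defs}. Angular brackets denote the symmetric traceless part. As in \cite{BHMR,BLMMS}, all statements concern the formal derivative expansion.

Section 2 fixes notation and derives the boundary identities we need. Section 3 presents the exact radial equations and recovers the second order solution. In section 4 we solve the third order equations and obtain \eqref{main}. Section 5 gives the horizon and the entropy current, and section 6 compares our results with known solutions. Appendix A derives the radial equations. Appendix B treats a subtlety of $d=3$.

\section{Weyl covariant formulation}

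\subsection{Notation}

Put $n=d-1$. We use the derivative $\mathcal D_\mu$ of \cite{Loga}, built from the Weyl connection $\mathcal A_\mu=u\cdot\nabla u_\mu-u_\mu\nabla\cdot u/n$, with the curvature conventions of \cite{BLMMS}. Its Ricci and Schouten tensors are $\cR_{\mu\nu}$ and $\cS_{\mu\nu}$, and $\mathcal F=d\mathcal A$. The gradient $\mathcal D_\mu u_\nu=k_{\mu\nu}=\sigma_{\mu\nu}+\omega_{\mu\nu}$ is transverse and traceless.

Let $(u,E_i)$ be an orthonormal frame. An index $0$ denotes contraction with $u$, and transverse two-tensors are $n\times n$ matrices. We write $\dot X=u^\mu\mathcal D_\mu X$, and $D_i$ for the transverse projection of $\mathcal D_\mu$. Also $(\dv X)_i=D_jX_{ij}$ and $\Sym X=\frac12(X+X^T)$. With $C$ the boundary Weyl tensor, define
\begin{equation}\label{defs}
\begin{gathered}
\DD X=\dot X+[\omega,X],\qquad \Sigma_{ij}=\dot\sigma_{ij}+\tl{\sigma^2}_{ij}+C_{i0j0},\qquad
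U=\tl{\sigma\omega^2+\omega^2\sigma+2\omega\sigma\omega},\\
s=\tr\sigma^2,\qquad w=\tr\omega^2=-\omega_{ij}\omega_{ij},\qquad v=\dv\sigma,\qquad y=\dv\omega .
\end{gathered}
\end{equation}
The operator $\DD$ is the Weyl covariant version of the Jaumann derivative of continuum mechanics.

On bulk fields, $\mathcal D_\mu$ includes the term $-r\mathcal A_\mu\partial_r$, so that $\mathcal D_\mu r=0$. A prime denotes $\partial_r$. We measure $T_{\mu\nu}$ in units of $1/16\pi G_N$, and set $b=1$ after all boundary derivatives have been taken.

\subsection{Identities among the fluid data}

Conservation of \eqref{T} reads
\begin{equation}\label{cons}
\dot b=\frac{\tr\Pi\sigma}{nd}=-\frac{2s}{nd}+O(\partial^3),\qquad
Db=\frac{\dv\Pi}{d}=-\frac{2v}{d}+O(\partial^3).
\end{equation}
In the Weyl frame where $b$ is constant we therefore have $\mathcal A=O(\partial^2)$ and $\mathcal F=O(\partial^3)$.

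The Ricci identity for $u$ gives $\cR(u,E_i)u=(\dot k+k^2)_{ij}E_j$, and hence
\begin{equation}\label{ricci}
\cR_{00}=-s-w,\qquad \Sym\cS_{ij}=(\dot\sigma+\sigma^2+\omega^2)_{ij}+C_{i0j0}+\cS_{00}\delta_{ij}.
\end{equation}
The Codazzi equation gives $\cR_{i0}=v_i+y_i$ at leading order. The Gauss equation shows that the Ricci tensor of $D$ is $\mathsf r_{ij}=\cR_{ij}-\dot k_{ij}$. The combination that enters the bulk equations is $\cZ=\Sym(\mathsf r+2k\omega)$, a version of Zelmanov's spatial Ricci tensor. By \eqref{ricci} it obeys, exactly,
\begin{equation}\label{Z}
\tl\cZ=(n-1)\Sigma+(n+1)\tl{\omega^2}-\DD\sigma,\qquad \tr\cZ=\cR-s+w .
\end{equation}

We need two evolution equations, valid up to $O(\partial^4)$:
\begin{equation}\label{evol}
\DD\tl{\omega^2}=-U,\qquad
\DD\cZ+\{\sigma,\cZ\}=\Lambda,\qquad
\Lambda_{ij}\equiv D_kD_i\sigma_{jk}+D_kD_j\sigma_{ik}-D^2\sigma_{ij}.
\end{equation}
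To prove them, take the Weyl frame $b=1$ and comoving coordinates, in which $u=\partial_t$ and $g=-(dt-a_adx^a)^2+\gamma_{ab}dx^adx^b$. Since $\mathcal A=O(\partial^2)$, we have $\partial_ta=O(\partial^2)$ and $\partial_t\gamma=2\sigma+O(\partial^2)$. At leading order $\partial_t$ therefore commutes with the transverse vectors $\partial_a+a_a\partial_t$. On transverse tensors it acts as $X\mapsto\DD X+\{\sigma,X\}$.

From $\partial_t\omega_{ab}=O(\partial^3)$ we get $\DD\omega=-\{\sigma,\omega\}$, and so the first equation. Next, $\cZ_{ab}$ is at leading order the usual coordinate expression for the Ricci tensor of $\gamma$, symmetrized, with $\partial_a$ replaced by $\partial_a+a_a\partial_t$. Indeed the term $2k\omega$ cancels the contribution to $\mathsf r$ of the commutator of two transverse vectors. The second equation is then the Palatini formula for $\delta\gamma=2\sigma$.

\section{Perturbative construction}

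\subsection{Exact radial equations}

We adopt the gauge of \cite{BLMMS},
\begin{equation}\label{metric}
ds^2=-2u_\mu dx^\mu\left(dr+r\mathcal A_\nu dx^\nu+W_\nu dx^\nu\right)-\Phi\,(u_\mu dx^\mu)^2+G_{\mu\nu}dx^\mu dx^\nu ,
\end{equation}
with $W$ and $G$ transverse. Write $G=r^2e^{2h}$, with $h$ a symmetric matrix, and define
\begin{equation}
\begin{gathered}
\psi=\tr h,\qquad J=r^ne^\psi,\qquad \Theta=J'/J,\qquad \zeta=\tfrac12W',\\
Q=\tfrac12G',\qquad K=\tfrac12(\dot G+kG+Gk^T),\qquad \hat D_i=D_i-W_i\partial_r,\\
\Gamma^k_{ij}=\tfrac12(G^{-1})^{kl}(\hat D_iG_{jl}+\hat D_jG_{il}-\hat D_lG_{ij}),\qquad
\varpi_{ij}=r\mathcal F_{ij}+\hat D_iW_j-\hat D_jW_i .
\end{gathered}
\end{equation}
Let $\hat\nabla=\hat D+\Gamma$. A bold letter means $\mathbf X=XG^{-1}$.

Appendix A shows that the $rr$, $ri$ and $ij$ components of $R_{AB}=-d\,g_{AB}$ are, with no approximation,
\begin{gather}
\Theta'+\tr\bQ^2+\tr\bom^2=0,\label{E1}\\
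\zeta_i'+\Theta\zeta_i-2[(\bQ-2\bom)\zeta]_i+\hat\nabla_j(\bQ-\bom)_i{}^j-\hat D_i\Theta=0,\label{E2}\\
J^{-1}(J\Phi\bQ)'+2\bK'+\Theta\bK+\dot\psi\,\bQ+2[\bK,\bQ]+2\Phi\bom^2-\bZ=d\,\mathbf 1,\label{E3}
\end{gather}
where
\begin{equation}\label{Zfull}
Z_{ij}=\cZ_{ij}+\Sym\left[2\hat\nabla_i\zeta_j-2\zeta_i\zeta_j-2(\bom\varpi)_{ij}+\mathfrak r_{ij}\right],
\end{equation}
and $\mathfrak r_{ij}=\hat D_k\Gamma^k_{ij}-\hat D_i\Gamma^k_{kj}+\Gamma^k_{kl}\Gamma^l_{ij}-\Gamma^k_{il}\Gamma^l_{kj}$. The trace of \eqref{E3} is
\begin{equation}\label{Etr}
(\Phi J'+2\dot J)'=J\left(nd+\tr\bZ-2\Phi\tr\bom^2\right).
\end{equation}
The nested structure is that of characteristic formulations of gravity \cite{Sachs,CY}, and the derivation uses standard null frame methods \cite{GHP}. A related large $r$ analysis for $d=3$ appears in \cite{Flat}.

\subsection{The expansion and its boundary conditions}

We expand about $\Phi_0=r^2[1-(br)^{-d}]$, $h=W=0$. A subscript $m$ denotes the term with $m$ derivatives. Let $\Delta=r^n\Phi_0=r(r^d-1)$. At order $m$ the equations become
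\begin{equation}\label{hier}
\begin{aligned}
(r^2\psi_m')'&=\mathcal M_m,&\qquad r\left(r^{-n}(r^{n-1}W_m)'\right)'&=-2\mathcal V_m,\\
(nr^{n-1}\Phi_m+2\Delta\psi_m'-d\psi_m)'&=\mathcal N_m,&(\Delta\tl{h_m}')'&=-\mathcal T_m,
\end{aligned}
\end{equation}
with sources built from lower orders. The equation for $\Phi_m$ is \eqref{Etr} plus $\Delta/r^2$ times the equation for $\psi_m$.

We require regularity at $r=1$. Fixing the boundary metric requires $h\to0$ and $W/r^2\to0$ at infinity. We fix the freedom to shift $r$ by requiring that $\psi$ have no $1/r$ term. The remaining two homogeneous solutions, $r^{2-d}$ in $W$ and in $\Phi$, are fixed by the Landau frame condition.

The stress tensor is $d$ times the order $z^d$ Fefferman--Graham coefficient, up to terms with $d$ derivatives \cite{dHSS}. The lower coefficients carry as many derivatives as powers of $z$, and the change of coordinates to \eqref{metric} preserves this counting. At orders $m<d$ the stress tensor is therefore read off as in \cite{BHMR,BLMMS}, from the terms
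\begin{equation}\label{dict}
\tl h\supset\frac{\Pi}{2d\,r^d},\qquad W_i\supset\frac{T_{i0}}{d\,r^{d-2}},\qquad \Phi\supset-\frac{T_{00}}{n\,r^{d-2}}.
\end{equation}
The case $m=d=3$ is treated in appendix B.

The other Einstein equations are handled in the usual way. Let $\mathcal E_{AB}=R_{AB}+d\,g_{AB}$ in the frame of appendix A, and suppose \eqref{E1}--\eqref{E3} hold. At the lowest order at which $\mathcal E$ could be nonzero, the Bianchi identity gives $\mathcal E_{\ell0}=0$ and $(r^n\mathcal E_{0i})'=(r^n\mathcal E_{00})'=0$. The remaining constants are the momentum constraints on a surface of large $r$. They vanish exactly when $\nabla^\mu T_{\mu\nu}=0$ \cite{BHMR}.

\subsection{The first two orders}

Since $[h,h']$ and $[h,\sigma]$ are $O(\partial^3)$, we have, up to $O(\partial^4)$,
\begin{equation}\label{QK}
\Sym\bQ=\frac1r+h',\qquad \Sym\bK=\sigma+\DD h,\qquad \Sym[\bK,\bQ]=0 .
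\end{equation}
The symmetric traceless part of \eqref{E3} is then
\begin{equation}\label{Eten}
(J\Phi\tl h')'+2J\,\DD\tl h'+J'\left(\sigma+\DD\tl h\right)+J\tl{2\Phi\bom^2-\bZ}=O(\partial^4).
\end{equation}
Define $\mathsf TX=2r^nX'+nr^{n-1}X$. The only first order source is $\mathcal T_1=nr^{n-1}\sigma$, and it gives $h_1=bF(br)\sigma$ with $F$ as below. At second order,
\begin{equation}
\begin{aligned}
\mathcal M_2&=-r^2F'^2s-r^{-2}w,&\mathcal N_2&=r^{n-2}\tr\cZ-3\Delta r^{-4}w-\Delta F'^2s,\\
\mathcal V_2&=F'v-r^{-2}y,&\mathcal T_2&=(\mathsf TF)\,\DD\sigma+2\Delta r^{-4}\tl{\omega^2}-r^{n-2}\tl\cZ .
\end{aligned}
\end{equation}
The functions of \cite{BLMMS} vanish at infinity and satisfy
\begin{equation}\label{fns}
\begin{gathered}
\Delta F'=1-r^n,\qquad \Delta H_1'=1-r^{n-1},\qquad \Delta H_2'=\tau-H_1-(r^n-1)F,\\
K_1=\int_r^\infty\frac{d\xi}{\xi^2}\int_\xi^\infty x^2F'(x)^2dx,\qquad
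L=\int_r^\infty\xi^nd\xi\int_\xi^\infty\frac{(x-1)\,dx}{x^3(x^d-1)} .
\end{gathered}
\end{equation}
Here $H_1(1)=\tau$, $F'(1)=-n/d$ and $L(1)=1/2d$. Multiplying by $\Delta$ verifies the identities
\begin{equation}\label{ids}
(r^n+1)F'=H_1'-r^{n-2},\qquad (r^n-1)X'=-F'\Delta X',
\end{equation}
where $X$ is arbitrary. They imply $\mathsf TF=[(r^n-1)F+H_1]'-r^{n-2}$ and $\Delta F'^2=2F'-H_1'+r^{n-2}$. Using \eqref{Z}, we obtain
\begin{equation}\label{second}
\begin{aligned}
\tl{h_2}&=H_2\,\DD\sigma-H_1\Sigma-\frac{\tl{\omega^2}}{2r^2},\qquad
\psi_2=-K_1s-\frac{w}{2r^2},\qquad
W_2=-\frac{v+y}{n-1}-\frac{2L}{r^{n-1}}\,v,\\
nr^{n-1}\Phi_2&=d\psi_2-2\Delta\psi_2'+\frac{r^{n-1}}{n-1}(\cR-2s-2w)-\frac{3w}{2r^2}+(H_1-2F)\,s .
\end{aligned}
\end{equation}
This is the second order metric of \cite{BLMMS}. With \eqref{dict} it gives the first and second order terms of \eqref{T}.

\section{Metric and stress tensor at third order}

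\subsection{The bulk metric}

The expansions needed beyond \eqref{QK} are
\begin{equation}
\begin{gathered}
\Gamma^k_{ij}=F(D_i\sigma_{jk}+D_j\sigma_{ik}-D_k\sigma_{ij})-\frac1r(W_{2i}\delta_{jk}+W_{2j}\delta_{ik}-W_{2k}\delta_{ij})+O(\partial^3),\\
r^2\Sym\bZ_3=F\left(\Lambda-\{\sigma,\cZ\}\right)+\Sym\Big(DW_2'+\frac{n-2}{r}DW_2\Big)+\frac{\mathbf 1}{r}\,D\cdot W_2,\\
\bom=r^{-2}\omega\,(1-2F\sigma)+O(\partial^3).
\end{gathered}
\end{equation}
The terms $\zeta\zeta$, $\bom\varpi$ and $\Gamma\Gamma$ in \eqref{Zfull} start at fourth order. Derivatives of $b$ enter only through $h_1$, for which $\partial_bh_1=(rF)'\sigma$, and they are given by \eqref{cons}. Equations \eqref{E1}, \eqref{E2} and \eqref{Etr} now give
\begin{align}
\mathcal M_3={}&-2r^2F'\tr(\sigma h_2')+4r^{-2}F\tr(\sigma\omega^2),\label{M3}\\
\mathcal V_3={}&\dv h_2'-D\psi_2'-\tfrac12FF'Ds-\tfrac2d(rF)''\sigma v-r^{-n}(r^nF'\sigma W_2)'\nonumber\\
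&+2r^{-2}\omega W_2'+(n-4)r^{-3}\omega W_2+2r^{-2}F\left[\dv(\omega\sigma)+\omega_{lj}D_j\sigma_{il}\right],\label{V3}\\
\mathcal N_3={}&\Delta r^{-2}\mathcal M_3+8\Delta r^{-4}F\tr(\sigma\omega^2)+2r^{n-2}F\,(D\cdot v-\tr\sigma\cZ)\nonumber\\
&+r^{-n}(r^{2n-2}D\cdot W_2)'-2(r^n\dot\psi_2)' ,\label{N3}
\end{align}
where $h_2=\tl{h_2}+\mathbf 1\,\psi_2/n$.

In the tensor equation \eqref{Eten} we use \eqref{evol} to replace $\Lambda-\{\sigma,\cZ\}$ by $\DD\cZ$. We also use $(J\Phi)_2F'+J_2=r^n\Phi_2F'+\psi_2$. The result is
\begin{equation}
\begin{aligned}
\mathcal T_3={}&\left[(r^n\Phi_2F'+\psi_2)\,\sigma-r^{n-2}\tl{DW_2}\right]'+\dot b\;\mathsf T[(rF)']\,\sigma\\
&+\mathsf T\,\DD\tl{h_2}-2\Delta r^{-4}F\,U-r^{n-2}F\,\DD\tl\cZ .
\end{aligned}
\end{equation}
By \eqref{Z}, \eqref{evol} and \eqref{second},
\[
\DD\tl{h_2}=H_2\DD^2\sigma-H_1\DD\Sigma+\frac{U}{2r^2},\qquad
\DD\tl\cZ=(n-1)\DD\Sigma-(n+1)U-\DD^2\sigma .
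\]

The key point is that every term of $\mathcal T_3$ can be integrated using only the functions already present at second order. Write $\mathsf TX=[(r^n+1)X]'+(r^n-1)X'$ and apply \eqref{fns} and \eqref{ids}. This gives
\begin{equation}\label{Ps}
\begin{aligned}
\mathsf TH_2+r^{n-2}F&=P_1',&P_1&=(r^n+1)H_2+F(H_1-\tau)-F^2,\\
\mathsf TH_1+(n-1)r^{n-2}F&=P_2',&P_2&=(r^n+1)H_1+(r^{n-1}-1)F,\\
\tfrac{n-4}2r^{n-3}+\left[(n-1)r^{n-2}+2r^{-3}\right]F&=P_3',&P_3&=\Delta r^{-3}F+\tfrac12(r^{n-2}+r^{-2}).
\end{aligned}
\end{equation}
The left sides are the coefficients of $\DD^2\sigma$, $-\DD\Sigma$ and $U$ in $\mathcal T_3$. For the $\dot b$ term, the identity $\mathsf T[(rF)']=(r\mathsf TF)'-(n-1)\mathsf TF$ gives the primitive
\begin{equation}
P_4=2r^{n+1}F'+(r^n+n-1)F-(n-1)H_1+r^{n-1}.
\end{equation}
Thus $\mathcal T_3=\cP'$, with
\begin{equation}\label{P}
\cP=P_1\DD^2\sigma-P_2\DD\Sigma+P_3U-r^{n-2}\tl{DW_2}+\Big(r^n\Phi_2F'+\psi_2-\frac{2s}{nd}P_4\Big)\sigma .
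\end{equation}

Let $\mathcal I[X]$ be the primitive of $X$ whose large $r$ expansion has no constant term. The third order metric is \eqref{metric} with
\begin{equation}\label{third}
\begin{aligned}
\tl{h_3}&=\int_r^\infty\frac{\cP(\xi)-\cP(1)}{\xi(\xi^d-1)}\,d\xi,&
W_{3i}&=\frac{2}{r^{n-1}}\,\mathcal I\Big[r^n\!\int_r^\infty\!\mathcal V_{3i}\,\frac{d\xi}{\xi}\Big]-\delta_{d,3}\frac{2Y_{i0}}{3r},\\
\psi_3&=\int_r^\infty\frac{d\xi}{\xi^2}\int_\xi^\infty\mathcal M_3\,dx,&
\Phi_3&=\frac{\mathcal I[\mathcal N_3]+d\psi_3-2\Delta\psi_3'}{n\,r^{n-1}} .
\end{aligned}
\end{equation}
The Cotton tensor component $Y_{i0}$ is defined in appendix B. All four functions are smooth for $r>0$. Both integrands of $\mathcal I$ have the form $r^{n-3}\times\text{const}+O(r^{-2})$, so no logarithm arises for $d>3$. For $d=3$ the constants vanish, as appendix B shows.

\subsection{The stress tensor}

At large $r$ we have $F=r^{-1}+O(r^{-d})$ and $H_{1},H_2,K_1=\frac12r^{-2}+O(r^{-d})$. We also have $W_{2i}\to-\cS_{i0}$ and $\Phi_2\to2\cS_{00}$, with corrections $O(r^{1-d})$. Hence $\cP=r^{n-2}\cP_\infty+O(1/r)$, where
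\begin{equation}\label{Pinf}
\cP_\infty=\tfrac12\DD^2\sigma-\tfrac32(\DD\Sigma-U)+\tl{D_i\cS_{j0}}-2\cS_{00}\,\sigma .
\end{equation}
It follows that
\begin{equation}\label{hasym}
\tl{h_3}=\frac{\cP_\infty}{3r^3}-\frac{\cP(1)}{d\,r^d}+O(r^{-d-1}).
\end{equation}
For $d>3$, comparison with \eqref{dict} gives
\begin{equation}\label{PiP}
\Pi^{(3)}=-2\,\cP(1).
\end{equation}
Appendix B proves the same equation for $d=3$.

It remains to evaluate \eqref{P} at $r=1$. From \eqref{second} and \eqref{Ps},
\begin{equation}\label{hor}
\begin{gathered}
P_2(1)=2\tau,\qquad P_3(1)=1,\qquad P_4(1)=nF(1)-(d-2)\tau-\frac{d-2}{d},\\
W_2(1)=-\frac{2(d-1)}{d(d-2)}\,v-\frac{y}{d-2},\\
\frac nd\Phi_2(1)-\psi_2(1)=\frac1d\left[\frac{\cR-2s-2w}{d-2}-\frac{3w}{2}+\big(\tau-2F(1)\big)s\right].
\end{gathered}
\end{equation}
The coefficient of $\sigma$ in $-\cP(1)$ is the last line plus $2sP_4(1)/nd$. The constant $F(1)$ cancels in this sum, leaving the square bracket of \eqref{main}.

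For $P_1$, equation \eqref{fns} gives $H_2=\frac12F^2-\int_r^\infty(\tau-H_1)\,d\xi/\Delta$. Integrating by parts and setting $x=r^{-d}$,
\begin{equation}
P_1(1)=-2\int_1^\infty\frac{\tau-H_1}{\Delta}\,dr=\frac{2}{d^2}\int_0^1\frac{x^{2/d-1}-1}{1-x}\ln(1-x)\,dx=\tau^2-\chi .
\end{equation}
The last step is the $O(\epsilon)$ term of the Beta integral
\[
\int_0^1(x^{2/d-1}-1)(1-x)^{\epsilon-1}dx=\frac1\epsilon\left[\exp\left(d\tau\epsilon-\tfrac12d^2\chi\epsilon^2+O(\epsilon^3)\right)-1\right].
\]
Inserting these values in \eqref{PiP} and restoring $b$ yields \eqref{main}.

For $\mathcal N=4$ Yang--Mills theory, $\tau=\frac12\ln2$, $\chi=\pi^2/48$ and $\eta b^2=N_c^2T/8\pi$. Therefore
\begin{equation}\label{SYM}
\begin{aligned}
\Pi^{(3)}=\frac{N_c^2T}{4\pi}\Big\{&\Big(\frac{\pi^2}{48}-\frac{\ln^22}{4}\Big)\DD^2\sigma+\ln2\;\DD\Sigma-U-\frac34\tl{Dv}-\frac12\tl{Dy}\\
&+\Big[\frac{\cR}{8}-\frac{5w}{8}-\Big(\frac13+\frac{\ln2}{24}\Big)s\Big]\sigma\Big\}.
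\end{aligned}
\end{equation}

\subsection{Relations that hold in every dimension}

It was observed in \cite{BLMMS} that some relations among the second order coefficients do not depend on $d$. The same happens at third order. In the basis of \eqref{main}, the coefficient of $U$ is $-2\eta b^2$ for every $d$, and none of the allowed structures
\[
\tl{\sigma^3},\quad\tl{\sigma\,\DD\sigma},\quad\tl{\sigma\Sigma},\quad[\omega,\DD\sigma],\quad[\omega,\Sigma],\quad[\omega,\sigma^2],\quad\tl{\omega\sigma\omega},\quad\tl{C_{ikjl}\sigma_{kl}}
\]
appears as a separate term.

The exact equations extend part of this pattern to higher orders. Take a homogeneous fluid at rest in $-dt^2+\gamma_{ab}(t)dx^adx^b$ with $\det\gamma=1$. Then $\omega=W=Z=0$, and $\sigma(t)$ is arbitrary. The map $(\sigma,\tl h)\to(-\sigma,-\tl h)$ sends the traceless parts of $\bQ$ and $\bK$ to minus their transposes. It therefore preserves \eqref{E1}, \eqref{E3}, \eqref{cons} and the boundary conditions.

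By uniqueness, $\Pi$ is odd in $\sigma$ on these flows at every order $m<d$. So every term with an even number of factors $\sigma,\dot\sigma,\ddot\sigma,\dots$ cancels. At second order this is the equality of the coefficients of $\tl{\sigma^2}$ and $C_{i0j0}$ found in \cite{BLMMS}.

\section{The event horizon and the entropy current}

We make the same late time assumptions as \cite{Entropy,BLMMS}, so that the event horizon is the null surface $r=r_H(x)$ that reduces to $r=1/b$ at zeroth order. Let $\kappa=Dr_H+W(r_H)$. In the metric \eqref{metric} the null condition and the entropy current of \cite{Entropy} take the exact form
\begin{equation}
\Phi(r_H)=2\dot r_H-\kappa\,G^{-1}\kappa,\qquad 4G_NJ_S=J(r_H)\left(u-G^{-1}\kappa\right).
\end{equation}
Since $\kappa=O(\partial^2)$, the term quadratic in $\kappa$ does not contribute through third order. Write $r_H=1/b+\delta_2+\delta_3$ and use \eqref{cons}. Then
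\begin{equation}
\delta_2=\frac1d\left[\frac{4s}{nd}-\Phi_2(1)\right],\qquad
\delta_3=\frac1d\left[2\dot\delta_2-\frac{4}{nd}\tr\sigma(\Sigma-\tau\DD\sigma)-\Phi_3(1)\right].
\end{equation}
Through third order the entropy current is
\begin{equation}
\begin{aligned}
4G_NJ_S&=\left[1+n(\delta_2+\delta_3)+\psi_2(1)+\psi_3(1)\right]u-\left[1-2F(1)\sigma\right]\kappa,\\
\kappa&=\frac2d\Big[v-\dv(\Sigma-\tau\DD\sigma)+\frac{2n}{d}\sigma v\Big]+D\delta_2+W_2(1)+W_3(1).
\end{aligned}
\end{equation}
Every quantity here is given by \eqref{second} and \eqref{third}. As in \cite{Entropy}, the area theorem makes the divergence of this current non-negative to the order at which it is determined.

\section{Black holes and other known solutions}

None of the results in this section were used above, so each is an independent test.

\subsection{Black holes in global AdS}

The rotating black holes are dual to flows with $\sigma=0$ on a conformally flat boundary. Their exact metric, in the form given in \cite{BLMMS}, has no third order term.

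For these flows the Codazzi equation gives $D_l\omega_{ij}=\delta_{jl}\cS_{i0}-\delta_{il}\cS_{j0}$. Writing $\cS_0$ for the vector $\cS_{i0}$, we get $\dv\omega^2=n\,\omega\cS_0$ and $Dw=4\,\omega\cS_0$. Hence
\[
r^3\mathcal V_3=\dv\omega^2-Dw-(n-4)\,\omega\cS_0=0 .
\]
The vanishing of the Cotton tensor gives $\tl{Dy}=0$, and $\dot\omega=0$ gives $D\cdot y=0$. All of \eqref{third} therefore vanishes, as it should.

The term $\cR\sigma$ is tested by vector perturbations of the static black hole on the unit sphere, for which $f=1+r^2-b^{-d}r^{2-d}$. For angular momentum $l$, put $\lambda=(l-1)(l+n)$. Then
\[
\tl{Dv}=-\tfrac12\lambda\sigma,\qquad \tl{Dy}=(n-1+\tfrac12\lambda)\sigma,\qquad \cR=n(n-1).
\]
Equation \eqref{main} predicts that the term of the frequency linear in $\lambda$ is $\mathfrak w=-i\lambda b\,(1+b^2/d+\dots)/d$.

On the gravity side, the master equation of \cite{KI} can be written as
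\[
r^nf\,(r^{-n}f\varphi')'+(\mathfrak w^2-\lambda f/r^2)\varphi=0,
\]
with $\varphi$ ingoing at $r_+$ and $r^{-n}f\varphi'\to0$ at infinity. To first order in $\mathfrak w\sim\lambda$, one integration gives $\mathfrak w=-i\lambda/(d\,r_+)$. Since $r_+=b^{-1}(1-b^2/d+\dots)$, the two results agree for all $d$.

\subsection{Linear waves and boost invariant flow}

For plane waves of wavenumber $q$ in flat space, \eqref{main} gives
\begin{equation}
\Pi=-2\eta\,\sigma\left[1+i(1-\tau)\mathfrak w+(\chi-\tau^2+2\tau)\mathfrak w^2-\beta q^2\right],
\end{equation}
with $\beta=1/2d$ for shear waves and $\beta=2/d$ for sound. In $d=4$ the $q^4$ terms of the two frequencies are then
\[
-\frac{i}{32}(1-\ln2)\,q^4,\qquad -\frac{i}{864}\left(\pi^2-24+24\ln2-12\ln^22\right)q^4 .
\]
These agree with \cite{BL}, and correspond to the coefficients $\theta_1$ and $\theta_2$ of \cite{GK}.

For a tensor perturbation $g_{xy}=2\epsilon(t,x^3)$ in $d=4$, we have $\sigma_{xy}=\partial_t\epsilon$ and $2\Sigma_{xy}=(\partial_t^2-\partial_3^2)\epsilon$. Equation \eqref{SYM} gives
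\[
\Pi^{(3)}_{xy}=\frac{N_c^2T}{16\pi}\left[\Big(\frac{\pi^2}{12}+2\ln2-\ln^22\Big)\partial_t^3\epsilon-2\ln2\;\partial_t\partial_3^2\epsilon\right].
\]
The two coefficients are $\lambda^{(3)}_{17}$ and $\lambda^{(3)}_1-\lambda^{(3)}_{16}-\lambda^{(3)}_{17}$ as computed in \cite{GK}.

Finally, Bjorken flow in $d=4$ at proper time $t$ has $\omega=v=0$ and
\[
\sigma=\frac{\operatorname{diag}(2,-1,-1)}{3t},\qquad \DD^2\sigma=\frac{8\sigma}{9t^2},\qquad \DD\Sigma=\frac{4\sigma}{9t^2},\qquad \cR=s=\frac{2}{3t^2}.
\]
Energy conservation with \eqref{T} and \eqref{SYM} gives
\begin{equation}
\frac{d\ln T}{d\ln t}=-\frac13+\frac{1}{9\pi tT}+\frac{1-\ln2}{27(\pi tT)^2}+\frac{15-2\pi^2-45\ln2+24\ln^22}{972\,(\pi tT)^3}+\dots
\end{equation}
This is the known expansion \cite{BHS,HJW}. Its last term supplies the fifth combination of \cite{GK}.

\section{Discussion}

We have extended the metric, stress tensor and entropy current of \cite{BLMMS} by one full order, with no restriction on the flow, the boundary metric or the dimension $d>2$. The third order stress tensor involves only one constant, $\chi$, beyond those of second order. The reason is that the tensor source is a total radial derivative, so that $\Pi^{(3)}$ is fixed by horizon values of the second order solution.

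Equations \eqref{E1}--\eqref{E3} determine the sources at every order. We have not solved them at fourth order, where the conformal anomaly enters for $d=4$, and we have not addressed convergence. It would be interesting to know which of the relations of section 4.3 survive higher derivative corrections or a finite charge density.

\appendix

\section{Derivation of the radial equations}

Introduce the bulk frame
\[
\ell=\partial_r,\qquad e_0=u^\mu(\partial_\mu-r\mathcal A_\mu\partial_r)+\tfrac12\Phi\,\partial_r,\qquad
e_i=E_i^\mu(\partial_\mu-r\mathcal A_\mu\partial_r)-W_i\partial_r .
\]
Its nonzero inner products are $\ell\cdot e_0=1$ and $e_i\cdot e_j=G_{ij}$. The frame transforms homogeneously under boundary rotations and Weyl rescalings. We may therefore subtract the pullback of the boundary rotation and Weyl connections. These then appear only through the dot, through $D_i$, and through their curvature. That curvature vanishes on $\ell$, since it is pulled back from the boundary.

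With this understanding, and with $\Omega=\frac12(\Phi\omega+\varpi)$, the commutators are
\[
[\ell,e_0]=\tfrac12\Phi'\ell,\quad[\ell,e_i]=-2\zeta_i\ell,\quad[e_0,e_i]=-k_{ij}e_j+(\cdots)\ell,\quad[e_i,e_j]=2\omega_{ij}e_0-2\Omega_{ij}\ell .
\]
The omitted coefficient does not enter below. Put
\[
B=Q-\omega,\qquad N=N_s+\Omega,\qquad N_s=K+\tfrac12\Phi Q,
\]
and raise indices with $G$. The Koszul formula gives
\begin{equation}
\begin{aligned}
\nabla_\ell\ell&=0,&\nabla_\ell e_0&=\zeta^ie_i,&\nabla_0\ell&=\zeta^ie_i-\tfrac12\Phi'\ell,\\
\nabla_i\ell&=\bB_i{}^je_j+\zeta_i\ell,&\nabla_\ell e_i&=\bB_i{}^je_j-\zeta_i\ell,&\nabla_ie_0&=\bN_i{}^je_j-\zeta_ie_0,
\end{aligned}
\end{equation}
and $\nabla_ie_j=\Gamma^k_{ij}e_k-B_{ij}e_0-N_{ij}\ell$. The transverse part of $\nabla_0e_i$ is $(\bN-k)_i{}^je_j$. From $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ we obtain
\begin{align}
R(\ell,e_i)\ell&=(\bB'+\bB^2)_i{}^je_j+(\zeta'-\bB\zeta)_i\,\ell,\label{A1}\\
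[R(e_j,e_i)\ell]^j&=\hat\nabla_j\bB_i{}^j-\hat D_i\Theta+(\Theta\zeta-\bB\zeta+2\bom\zeta)_i,\label{A2}\\
M_{ij}\equiv R(\ell,e_i)e_0\cdot e_j&=(N'-\bN B^T)_{ij}-\hat\nabla_i\zeta_j+\zeta_i\zeta_j,\label{A3}\\
[R(e_k,e_i)e_j]^k&=\big(\mathsf r+\mathfrak r-B\tr\bN-\Theta N+\bN B+\bB N\big)_{ij}\nonumber\\
&\qquad+2\big(\bB\Omega-\bN\omega+k\omega\big)_{ji}.\label{A4}
\end{align}
The trace of the first term in \eqref{A1} is $-R_{\ell\ell}$, which gives \eqref{E1}. The $\ell$ component of \eqref{A1} plus \eqref{A2} is $R_{\ell i}$, which gives \eqref{E2}.

By the pair symmetry of the Riemann tensor, $R_{ij}$ is the symmetric part of \eqref{A4} minus $2\Sym M$. In this sum the terms $N_sG^{-1}\omega$ and $\Omega G^{-1}Q$ cancel. The terms $\omega G^{-1}\Omega$ add up to $-4\Sym(\bom\Omega)$. What remains is
\begin{equation}
R_{ij}=\left(-2N_s'-\Theta N_s-Q\tr\bN_s+2\bN_sQ+2\bQ N_s-2\Phi\,\bom\omega+Z\right)_{ij}.
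\end{equation}
Set this equal to $-d\,G_{ij}$ and multiply on the right by $G^{-1}$. Using $X'G^{-1}=\mathbf X'+2\mathbf X\bQ$ and $\tr\bK=\dot\psi$, we obtain \eqref{E3}.

\section{$d=3$}

For $n=2$ we have $\sigma^2=\frac s2\mathbf 1$, $\omega^2=\frac w2\mathbf 1$, $\{\sigma,\omega\}=0$ and $C=0$. Hence $\Sigma=\dot\sigma$, $U=0$ and $\mathcal M_3=O(r^{-4})$.

First we check that there are no logarithms. The $r^{-3}$ coefficient of $\mathcal V_3$ is
\[
2\omega(v+y)-\tfrac12Dw+2\omega_{lj}D_j\sigma_{il}.
\]
Since $\omega_{ij}\propto\epsilon_{ij}$, we have $\omega y=\frac14Dw$ and $\omega_{lj}D_j\sigma_{il}=-(\omega v)_i$, so this coefficient vanishes. The $r^{-1}$ coefficient of $\mathcal N_3$ is $-2D\cdot y$, which is $O(\partial^4)$ because $\dot\omega=O(\partial^3)$.

Next, the two terms of \eqref{hasym} have the same falloff, so \eqref{dict} cannot be used directly. We relate the metric to the stress tensor through the bulk Weyl tensor, as in \cite{AD}. The appearance of the Cotton tensor at this order is known from \cite{FR,Flat}. By \eqref{second},
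\[
G=(r+k)(r+k^T)+\frac{G^{(1)}}{r}+\dots,\quad W=-\cS_0+\frac{W^{(1)}}{r}+\dots,\quad\Phi=r^2+2\cS_{00}+\frac{\Phi^{(1)}}{r}+\dots
\]
The first term of $G$ gives $\bB=(r+k)^{-1}$, which solves $\bB'+\bB^2=0$. We use \eqref{A1}, together with $R(\ell,e_0)\ell\cdot e_0=-\frac12\Phi''-\zeta^i\zeta_i$. The Weyl parts of $R(\ell,e_i)\ell\cdot e_j$, $R(\ell,e_i)\ell\cdot e_0$ and $R(\ell,e_0)\ell\cdot e_0$ are then, at leading order,
\[
3G^{(1)}_{ij}r^{-3},\qquad\tfrac32W^{(1)}_ir^{-3},\qquad-\Phi^{(1)}r^{-3}.
\]

Now compute the same components in the Fefferman--Graham metric $z^{-2}\bar g$. By \cite{dHSS}, $\bar g=dz^2+g-z^2S+\frac13z^3T+\dots$, with $S$ the ordinary Schouten tensor. The Weyl tensor of $\bar g$ vanishes at $z=0$. At order $z$, the Gauss--Codazzi equations give
\[
\bar C_{z\mu z\nu}=-\tfrac12z\,T_{\mu\nu},\qquad
\bar g\big(\bar C(\partial_\mu,\partial_\nu)\partial_z,\partial_\rho\big)=-z\,(\nabla_\mu S_{\nu\rho}-\nabla_\nu S_{\mu\rho}),
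\]
and the remaining components follow from tracelessness. Near the boundary $r=1/z$, $\ell=-z^2(\partial_z+u)$, $e_0=\frac12(u-\partial_z)$ and $e_i=E_i$. Define $Y_{\mu\nu}=u^\lambda(\nabla_\lambda S_{\mu\nu}-\nabla_\mu S_{\lambda\nu})$. The three components are
\[
z^3\tl{T-2Y}_{ij},\qquad z^3\left(\tfrac12T_{i0}-Y_{i0}\right),\qquad\tfrac12z^3T_{00}.
\]
Equating the two computations,
\begin{equation}\label{d3}
G^{(1)}=\tfrac13\Pi-\tfrac23\tl Y,\qquad W^{(1)}_i=\tfrac13T_{i0}-\tfrac23Y_{i0},\qquad\Phi^{(1)}=-\tfrac12T_{00}.
\end{equation}
The last two equations show that \eqref{third} is in the Landau frame.

Finally we evaluate $\tl Y$ in the Weyl frame $b=1$, where $\nabla S=\mathcal D\cS+O(\partial^4)$. We use \eqref{ricci} and $(\mathcal D_i\cS)_{0j}=D_i\cS_{0j}-k_{il}\cS_{lj}-k_{ij}\cS_{00}$, and find
\[
\tl Y=\ddot\sigma+\tfrac12[\omega,\dot\sigma]-\tl{D_i\cS_{j0}}+\left(2\cS_{00}+\tfrac12s+\tfrac12w\right)\sigma .
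\]
Since $\DD^2\sigma=\ddot\sigma+2[\omega,\dot\sigma]+2w\sigma$ and $\DD\Sigma=\ddot\sigma+[\omega,\dot\sigma]$, equation \eqref{Pinf} becomes
\[
\cP_\infty=-\tl Y+\tfrac12(s+3w)\,\sigma .
\]
The $r^{-3}$ coefficient of $h=\frac12\ln(G/r^2)$ is $\frac12G^{(1)}+\frac16(s+3w)\sigma$. By \eqref{d3} this equals $\frac16\Pi+\frac13\cP_\infty$. Comparison with \eqref{hasym} gives $\Pi^{(3)}=-2\cP(1)$, so \eqref{main} holds for $d=3$ as well.

\begin{thebibliography}{99}
\bibitem{BHMR} S.~Bhattacharyya, V.~E.~Hubeny, S.~Minwalla and M.~Rangamani, \emph{Nonlinear fluid dynamics from gravity}, arXiv:0712.2456.
\bibitem{BRSSS} R.~Baier, P.~Romatschke, D.~T.~Son, A.~O.~Starinets and M.~A.~Stephanov, \emph{Relativistic viscous hydrodynamics, conformal invariance, and holography}, arXiv:0712.2451.
\bibitem{VR} M.~Van Raamsdonk, \emph{Black hole dynamics from atmospheric science}, arXiv:0802.3224.
\bibitem{HY} M.~Haack and A.~Yarom, \emph{Nonlinear viscous hydrodynamics in various dimensions using AdS/CFT}, arXiv:0806.4602.
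\bibitem{BLMMS} S.~Bhattacharyya, R.~Loganayagam, I.~Mandal, S.~Minwalla and A.~Sharma, \emph{Conformal nonlinear fluid dynamics from gravity in arbitrary dimensions}, arXiv:0809.4272.
\bibitem{BL} Y.~Bu and M.~Lublinsky, \emph{All order linearized hydrodynamics from fluid/gravity correspondence}, arXiv:1406.7222; \emph{Linearized fluid/gravity correspondence: from shear viscosity to all order hydrodynamics}, arXiv:1409.3095.
\bibitem{Ghosh} J.~K.~Ghosh et al., \emph{Effective field theory of stochastic diffusion from gravity}, arXiv:2012.03999.
\bibitem{He} T.~He, R.~Loganayagam, M.~Rangamani and J.~Virrueta, \emph{The timbre of Hawking gravitons: an effective description of energy transport from holography}, arXiv:2202.04079.
\bibitem{Arnaudo} P.~Arnaudo, \emph{Shear mode transport coefficients from multiple polylogarithms}, arXiv:2602.06120.
\bibitem{BHS} I.~Booth, M.~P.~Heller and M.~Spali\'nski, \emph{Black brane entropy and hydrodynamics: the boost-invariant case}, arXiv:0910.0748.
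\bibitem{HJW} M.~P.~Heller, R.~A.~Janik and P.~Witaszczyk, arXiv:1103.3452 and arXiv:1302.0697.
\bibitem{GK} S.~Grozdanov and N.~Kaplis, \emph{Constructing higher-order hydrodynamics: the third order}, arXiv:1507.02461.
\bibitem{Diles} S.~M.~Diles, L.~A.~H.~Mamani, A.~S.~Miranda and V.~T.~Zanchin, \emph{Third-order relativistic hydrodynamics: dispersion relations and transport coefficients of a dual plasma}, arXiv:1909.05199.
\bibitem{ACV} M.~Ammon, L.~Chawla and J.~Virrueta, \emph{Non-Gaussian fluid effective actions from holography}, arXiv:2612.19259.
\bibitem{Loga} R.~Loganayagam, \emph{Entropy current in conformal hydrodynamics}, arXiv:0801.3701.
\bibitem{Sachs} R.~K.~Sachs, \emph{Gravitational waves in general relativity VIII}, Proc.\ Roy.\ Soc.\ A \textbf{270} (1962) 103.
\bibitem{CY} P.~M.~Chesler and L.~G.~Yaffe, \emph{Numerical solution of gravitational dynamics in asymptotically anti-de Sitter spacetimes}, arXiv:1309.1439.
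\bibitem{GHP} M.~Durkee, V.~Pravda, A.~Pravdov\'a and H.~S.~Reall, \emph{Generalization of the Geroch--Held--Penrose formalism to higher dimensions}, arXiv:1002.4826.
\bibitem{Flat} A.~Campoleoni et al., \emph{Flat from anti de Sitter}, arXiv:2309.15182.
\bibitem{dHSS} S.~de Haro, K.~Skenderis and S.~N.~Solodukhin, \emph{Holographic reconstruction of spacetime and renormalization in the AdS/CFT correspondence}, hep-th/0002230.
\bibitem{Entropy} S.~Bhattacharyya et al., \emph{Local fluid dynamical entropy from gravity}, arXiv:0803.2526.
\bibitem{KI} H.~Kodama and A.~Ishibashi, \emph{A master equation for gravitational perturbations of maximally symmetric black holes in higher dimensions}, hep-th/0305147.
\bibitem{AD} A.~Ashtekar and S.~Das, \emph{Asymptotically anti-de Sitter space-times: conserved quantities}, hep-th/9911230.
\bibitem{FR} G.~Bernardi de Freitas and H.~S.~Reall, \emph{Algebraically special solutions in AdS/CFT}, arXiv:1403.3537.
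\end{thebibliography}

\end{document}
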